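\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\acyc}{\alpha^{\mathrm{cyc}}}
\newcommand{\bcyc}{\beta^{\mathrm{cyc}}}
\DeclareMathOperator{\mob}{M\ddot{o}b}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\co}{co}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Cyclic permutations with prescribed descent set\\ and excedance set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elizalde and Troyka found a M\"obius formula for the number of $n$-cycles with a given descent set. We refine it by also prescribing the excedance set, and the number of cycle valleys or cycle peaks in each run of excedances or non-excedances. The ordinary descent numbers are replaced by explicit differential operators applied to $\log t$. Summing over excedance sets recovers the original formula, and the generating function behind it handles every cycle type. We deduce that if two derangements have the same descent set and excedance set, then some cycle has these sets too. We also show that, unless the excedance set is an initial interval, at least a fraction $1/n$ of the derangements with given descent set and excedance set are cycles. For almost all derangements, the corresponding fraction is asymptotically $e/n$.
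\end{abstract}

\section{Introduction}

The descent set and the excedance set record the ups and downs of a permutation in its two usual notations. A descent is a place where the one-line notation goes down, and an excedance is a point at which an orbit goes up. This paper counts the cyclic permutations for which both sets are given.

For descents alone, the basic tool is the necklace bijection of Gessel and Reutenauer~\cite{GR}. Elizalde and Troyka \cite[Thm.\ 3.1]{ET} used it to prove that the number of $n$-cycles with descent set $I$ is
\begin{equation}\label{eq:ET}
\bcyc_n(I)=\frac1n\sum_{d\mid n}\mob(d)\,(-1)^{|I|-|I/d|}\,\beta_{n/d}(I/d),
\end{equation}
where $\beta_n(I)$ counts all permutations with descent set $I$, and $I/d=\{i/d: i\in I,\ d\mid i\}$. Later work on descents and cycles includes plethystic formulas for statistics determined by the descent set~\cite{GZ}, identities for permutations with only odd or only even cycles~\cite{AHR}, and results in types $B$ and $D$~\cite{Liu}. For excedances alone, Ehrenborg and Steingr\'{\i}msson~\cite{ES} counted the permutations with a given excedance set. The weighted Motzkin paths of \cite{FZ,Biane} also keep track of cycle peaks and valleys, and they can be adapted to cycles~\cite{Econt}.

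Three earlier results on descents and excedances together are closest to ours. Elizalde~\cite{Eli} gave a bijection from $(n+1)$-cycles to permutations of $[n]$ that preserves the descents among the first $n$ entries and the weak excedances (see also~\cite{Baril}). It leaves the last possible descent unspecified, and it does not evaluate either count. Shareshian and Wachs~\cite{SW} used two-colored necklaces to find the joint distribution of cycle type, number of excedances, and a modified descent set. Foata and Han \cite{FH1,FH2} counted words according to the letters at which they decrease, and found the joint distribution of four numerical statistics, among them the numbers of descents and excedances. We are not aware of an earlier formula for cycles in which both \emph{sets} are prescribed.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:main} proves our main theorem. Like the theorem of Elizalde and Troyka, it consists of four identities. The coloring of necklaces in its proof follows \cite{SW,FH2}, and its differential operators are the steps of the Motzkin paths just mentioned. The new observation is that a descent pattern is imposed by substituting these operators into the order polynomial of a ribbon. In Section~\ref{sec:cons} we recover~\eqref{eq:ET}, treat arbitrary cycle types, and give a positive interpretation of the terms in the main theorem. In Section~\ref{sec:prop} we study the proportion of cycles among the derangements with given descent set and excedance set.

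\section{Notation and definitions}\label{sec:notation}

Let $S_n$ be the symmetric group on $[n]=\{1,\dots,n\}$ and $C_n$ its set of $n$-cycles. Unless stated otherwise, $n\ge2$. For $\pi\in S_n$, put
\[ D(\pi)=\{i:\pi(i)>\pi(i+1)\},\qquad \Exc(\pi)=\{i:\pi(i)>i\}. \]
Let $\alpha_n(I)$ be the number of $\pi\in S_n$ with $D(\pi)\subseteq I$, and let $\co(I)$ be the composition of $n$ whose partial sums are the elements of $I\cup\{n\}$. Thus $\alpha_n(I)$ is also the number of words with content $\co(I)$. We write $\mob$ for the number-theoretic M\"obius function.

Let $E\subseteq[n]$ with $1\in E$ and $n\notin E$, as is the case for the excedance set of any derangement. The \emph{runs} of $E$ are the maximal intervals $R_1<R_2<\dots<R_r$ contained in $E$ or in its complement. Their number $r$ is even. The runs of odd index lie in $E$ and are called \emph{upper}, and the others are called \emph{lower}. Put
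\[ n_j=|R_j|,\qquad g(E)=\gcd(n_1,\dots,n_r). \]
If $\Exc(\pi)=E$, then the last element of an upper run is a descent of $\pi$, and the last element of a lower run is not.

\begin{defn}
For $E$ as above and $I\subseteq[n-1]$, the pair $(I,E)$ is \emph{compatible} if $I$ contains the last element of every upper run and of no lower run. We then let $I_j\subseteq[n_j-1]$ be the translate of $I\cap(R_j\setminus\{\max R_j\})$. The \emph{blocks} of $(I,E)$ are the intervals obtained by cutting the runs after each element of $I$. Their sizes form a composition $\mu(I,E)$ of $n$.
\end{defn}

If $d\mid g(E)$, then $(I/d,E/d)$ is a compatible pair for $n/d$, with runs $R_j/d$.

A \emph{turning point} of $\pi$ is an $i$ such that $\pi(i)$ and $\pi^{-1}(i)$ are both larger than $i$ (a cycle valley) or both smaller (a cycle peak). Let $\tau_j(\pi)$ be the number of turning points in $R_j$. For variables $u=(u_1,\dots,u_r)$, write $u^{\tau(\pi)}=\prod_ju_j^{\tau_j(\pi)}$ and $u^d=(u_1^d,\dots,u_r^d)$.

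\begin{defn}
For a compatible pair $(I,E)$, let
\[ \acyc_n(I,E;u)=\sum_{\substack{\pi\in C_n,\ \Exc(\pi)=E\\ D(\pi)\subseteq I}}u^{\tau(\pi)},\qquad
\bcyc_n(I,E;u)=\sum_{\substack{\pi\in C_n,\ \Exc(\pi)=E\\ D(\pi)=I}}u^{\tau(\pi)}. \]
\end{defn}

Here and below, omitting $u$ means setting every $u_j=1$.

A \emph{filling} of $R_j$ is a map from $R_j$ to the positive integers which, read as a word, has descent set $I_j$. The generating function of the fillings is the ribbon Schur function $s_{I_j}$. Let $\Omega_j(z)$ be the number of fillings with values in $[z]$. The number of maps $R_j\to[z]$ whose descent set is contained in $I_j$ is
\[ P_j(z)=\prod_{\text{blocks }K\subseteq R_j}\binom{z+|K|-1}{|K|}, \]
and $\Omega_j$ is obtained from these products by inclusion--exclusion. So $P_j$ and $\Omega_j$ are polynomials of degree $n_j$ that vanish at $0$.

\begin{defn}
Define the differential operators
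\[ V_j=(u_j+t)\frac{d}{dt}\quad(j\text{ odd}),\qquad V_j=t(1+u_jt)\frac{d}{dt}\quad(j\text{ even}), \]
and, for a compatible pair $(I,E)$, put
\begin{align*}
A_n(I,E;u)&=n\,\Big[P_1(V_1)\,P_2(V_2)\cdots P_r(V_r)\,\log t\Big]_{t=0},\\
B_n(I,E;u)&=n\,\Big[\Omega_1(V_1)\,\Omega_2(V_2)\cdots\Omega_r(V_r)\,\log t\Big]_{t=0}.
\end{align*}
\end{defn}

The rightmost operator acts first. Since $V_r\log t=1+u_rt$ and $P_r(0)=\Omega_r(0)=0$, the expressions in brackets are polynomials in $t$, of degree at most $n$.

A \emph{necklace} is a word up to rotation, and it is \emph{primitive} if the word is not a proper power. We use the following theorem.

\begin{thm}[Gessel and Reutenauer \cite{GR}]\label{thm:GR}
Divide $[n]$ into intervals $K_1<\dots<K_k$. Write a permutation in cycle notation and replace each element of $K_a$ by the letter $a$. This is a bijection from the permutations that are increasing on every $K_a$ to the multisets of primitive necklaces with total content $(|K_1|,\dots,|K_k|)$.
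\end{thm}

\section{The main theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $(I,E)$ be a compatible pair, let $g=g(E)$, and write $(I,g)=\gcd(I\cup\{g\})$. Then
\begin{itemize}
\item[(a)] $\displaystyle A_n(I,E;u)=\sum_{d\mid(I,g)}\frac nd\,\acyc_{n/d}(I/d,E/d;u^d)$;
\item[(b)] $\displaystyle \acyc_n(I,E;u)=\frac1n\sum_{d\mid(I,g)}\mob(d)\,A_{n/d}(I/d,E/d;u^d)$;
\item[(c)] $\displaystyle \bcyc_n(I,E;u)=\frac1n\sum_{d\mid g}\mob(d)\,(-1)^{|I|-|I/d|}\,B_{n/d}(I/d,E/d;u^d)$;
\item[(d)] $\displaystyle B_n(I,E;u)=\sum_{d\mid g}(-1)^{|I|-|I/d|}\,\frac nd\,\bcyc_{n/d}(I/d,E/d;u^d)$.
\end{itemize}
\end{thm}

For example, take $n=4$, $I=\{2\}$ and $E=\{1,2\}$. Then $\Omega_1(z)=\Omega_2(z)=z(z+1)/2$ and $\Omega_2(V_2)\log t=(1+u_2t)^2/2$, which gives $B_4(I,E;u)=4u_1u_2+2u_1^2u_2^2$. Also $B_2(\{1\},\{1\};u)=2u_1u_2$. Part~(c) gives $\bcyc_4(I,E;u)=u_1u_2$, the weight of the cycle $2413$. In general, part~(c) computes $\bcyc_n(I,E)$ in time polynomial in $n$.

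We first reduce the theorem to part~(a).

\begin{lem}\label{lem:reduce}
If (a) holds for all compatible pairs, then so do (b), (c) and (d).
\end{lem}

\begin{proof}
Substitute (a) into the right side of (b). The term $\acyc_{n/c}(I/c,E/c;u^c)$, for $c\mid(I,g)$, receives the coefficient $\frac1c\sum_{d\mid c}\mob(d)$. This proves (b).

Let $J$ range over the subsets of $I$ such that $(J,E)$ is compatible. These form a Boolean interval, and inclusion--exclusion gives
\begin{equation}\label{eq:IE}
\bcyc_n(I,E;u)=\sum_J(-1)^{|I|-|J|}\acyc_n(J,E;u).
\end{equation}
The same relation holds between $B_n$ and $A_n$, by inclusion--exclusion in each run separately. Fix $d\mid g$. The map $J\mapsto J/d$ is a size-preserving bijection from the sets $J$ consisting of multiples of $d$ to the subsets of $I/d$ compatible with $E/d$. Hence
\[ \sum_{J:\ d\mid(J,g)}(-1)^{|I|-|J|}A_{n/d}(J/d,E/d;u^d)=(-1)^{|I|-|I/d|}B_{n/d}(I/d,E/d;u^d), \]
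and likewise with $\acyc,\bcyc$ in place of $A,B$. So the alternating sum over $J$ turns (b) into (c), and (a) into (d).
\end{proof}

To prove (a), consider a totally ordered alphabet $X_1<X_2<\dots<X_r$, whose letters also serve as commuting variables. Letters of $X_j$ are \emph{upper} if $j$ is odd and \emph{lower} if $j$ is even. A word, read cyclically, is \emph{legal} if each upper letter is followed by a weakly larger letter and each lower letter by a weakly smaller one. A \emph{turn} is a position holding an upper letter preceded by a lower one, or a lower letter preceded by an upper one. The weight $\wt(w)$ is the product of the letters of $w$, times $u_j$ for each turn holding a letter of $X_j$.

Given a compatible pair $(I,E)$, we assign letters to its blocks in increasing order, using letters of $X_j$ for the blocks in $R_j$. Write $x^{\mu(I,E)}$ for the monomial in which the exponent of each letter is the size of its block.

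\begin{lem}\label{lem:legal}
Theorem~\ref{thm:GR} restricts to a bijection from $\{\pi\in S_n: D(\pi)\subseteq I,\ \Exc(\pi)=E\}$ to the multisets of legal primitive necklaces of total content $\mu(I,E)$ in which no necklace is a single upper letter. Turning points correspond to turns.
\end{lem}

\begin{proof}
If $\Exc(\pi)=E$, then $D(\pi)\subseteq I$ holds exactly when $\pi$ is increasing on each block. In that case the necklaces of $\pi$ are clearly legal, and none is a single upper letter.

Conversely, let $\pi$ be increasing on blocks and have such necklaces. Let $i$ lie in an upper block $K$, so that $\pi(i)\ne i$. If $\pi(i)<i$, then legality forces $\pi(i)\in K$. Since $\pi$ increases on $K$, we get $\pi^2(i)<\pi(i)$. Repeating this produces an infinite decreasing sequence in $K$, which is absurd. So $i$ is an excedance. In the same way, an excedance in a lower block would produce an infinite increasing sequence. Hence $\Exc(\pi)=E$.

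Finally, $i$ is a turning point if and only if exactly one of $i$ and $\pi^{-1}(i)$ is an excedance.
\end{proof}

Let $H_j=\prod_{x\in X_j}(1-x)^{-1}$, the generating function for weakly increasing (or weakly decreasing) words in $X_j$. Define
\[ \phi_j(t)=H_jt+u_j(H_j-1)\quad(j\text{ odd}),\qquad \phi_j(t)=\frac{H_jt}{1-u_j(H_j-1)t}\quad(j\text{ even}), \]
and put $T_0=0$ and $T_j=\phi_j(T_{j-1})$.

\begin{lem}\label{lem:W}
Let $W=\sum_w\wt(w)/|w|$, summed over the non-constant legal words $w$. Then
\[ W=\sum_{j\text{ even}}\log\frac1{1-u_j(H_j-1)T_{j-1}}. \]
\end{lem}

\begin{proof}
A \emph{$j$-segment} is a non-empty word in $X_1\cup\dots\cup X_j$ that ends in an upper letter and obeys the legality rule at each position other than the last. We weight it as if it were preceded by a lower letter. We claim that $T_j$ is the generating function for $j$-segments, which is true for $j=0$.

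Let $j$ be odd. In a $j$-segment, the letters of $X_j$ form a weakly increasing suffix. The remaining prefix is empty or is a $(j-1)$-segment, because only an upper letter can precede a larger letter. The suffix contains a turn exactly when the prefix is empty. So the generating function is $T_{j-1}H_j+u_j(H_j-1)$.

Let $j$ be even. The maximal factors in $X_j$ are weakly decreasing, and the maximal factors avoiding $X_j$ are $(j-1)$-segments. Call a \emph{pair} a non-empty weakly decreasing word in $X_j$ followed by a $(j-1)$-segment. When a pair follows a segment, its first letter is a turn, so pairs have generating function $G_j=u_j(H_j-1)T_{j-1}$. A $j$-segment consists of a possibly empty weakly decreasing word in $X_j$, then a $(j-1)$-segment, then any sequence of pairs. This gives $H_jT_{j-1}/(1-G_j)$ and proves the claim.

In a non-constant legal word, the largest letter is lower and the smallest is upper. If the largest lies in $X_j$, then the word is a cyclic concatenation of $m\ge1$ pairs, in a unique way. Count such words of length $N$ with the start of one pair marked. This shows that $m$ times their total weight equals $N$ times the total weight of the sequences of $m$ pairs of total length $N$. Their contribution to $W$, over all $N$, is therefore $G_j^m/m$.
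\end{proof}

\begin{lem}\label{lem:operator}
We have $A_n(I,E;u)=n\,[x^{\mu(I,E)}]\,W$. That is, $A_n(I,E;u)$ counts the legal words of content $\mu(I,E)$, weighted by their turns.
\end{lem}

\begin{proof}
Put $\ell_j=\log H_j$. As a function of $\ell=\ell_j$, the series $\phi=\phi_j(t)$ equals $t$ at $\ell=0$. It satisfies $\partial_\ell\phi=u_j+\phi$ if $j$ is odd, and $\partial_\ell\phi=\phi(1+u_j\phi)$ if $j$ is even. In both cases $\partial_\ell f(\phi)=(V_jf)(\phi)$. Taylor's formula gives
\[ f(\phi_j(t))=e^{\ell_jV_j}f(t) \]
for every power series $f$ in the letters whose coefficients are polynomials in $t$ and $u$. Applying Taylor's formula to $\log(\phi_r(t)/t)$ in the same way gives
\[ \log\frac1{1-u_r(H_r-1)t}=\big(e^{\ell_rV_r}-1\big)\log t-\ell_r. \]
Only the term $j=r$ of Lemma~\ref{lem:W} involves $X_r$. By the last two displays, this term equals
\[ \Big[e^{\ell_1V_1}\cdots e^{\ell_{r-1}V_{r-1}}\big(e^{\ell_rV_r}-1\big)\log t\Big]_{t=0}-\ell_r. \]
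The monomial $x^{\mu(I,E)}$ involves every $X_j$, so $\ell_r$ does not contribute to its coefficient. The coefficient of its $X_j$-part in $e^{\ell_jz}=H_j^z$ is $P_j(z)$. Replacing $z$ by $V_j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The greatest common divisor of the parts of $\mu=\mu(I,E)$ is $(I,g)$. Each legal word of content $\mu$ is uniquely $v^d$, where $d\mid(I,g)$ and $v$ is a primitive legal word of content $\mu/d=\mu(I/d,E/d)$. Moreover $\wt(v^d)=\wt(v)^d$. Each primitive necklace of length $n/d$ arises from $n/d$ words $v$. By Lemma~\ref{lem:legal}, the legal ones of content $\mu/d$ correspond to the cycles counted by $\acyc_{n/d}(I/d,E/d;u)$. Part~(a) now follows from Lemma~\ref{lem:operator}, and the other parts from Lemma~\ref{lem:reduce}.
\end{proof}

\section{Consequences of the main theorem}\label{sec:cons}

\subsection{Summing over excedance sets}

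Set $B_n(I,E)=0$ if $(I,E)$ is not a compatible pair. The next proposition shows that these numbers refine the ordinary descent numbers, up to a correction of $\pm1$.

\begin{prop}\label{prop:sum}
For $n\ge1$ and $I\subseteq[n-1]$, we have $\sum_EB_n(I,E)=\beta_n(I)-(-1)^{|I|}$.
\end{prop}

\begin{proof}
By inclusion--exclusion, it suffices to show that $\sum_{J\subseteq I}\sum_EB_n(J,E)$ equals $0$ if $I=\varnothing$, and equals $\alpha_n(I)$ otherwise. The first case is clear, so let $I\ne\varnothing$.

A set $E$ contributes only if all its upper runs end in $I$. This means that each interval of $\co(I)$ splits into a lower block followed by an upper block, one of which may be empty. By Lemma~\ref{lem:operator}, the contribution of $E$ is the number of legal words for these blocks. Identifying the two letters that belong to each interval gives a word of content $\co(I)$.

Conversely, take any word of content $\co(I)$. Declare a position upper if the next different letter, read cyclically, is larger, and lower otherwise. This gives a legal word for a unique $E$, and $1\in E$, $n\notin E$. The two constructions are mutually inverse, because in a legal word the two letters of one interval are never adjacent.
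\end{proof}

Now set $u=1$ in Theorem~\ref{thm:main}(c) and sum over $E$. For fixed $d$, the map $E\mapsto E/d$ is a bijection from the sets compatible with $I$ and having $d\mid g(E)$ to the sets compatible with $I/d$. Thus
\[ \bcyc_n(I)=\frac1n\sum_{d\mid n}\mob(d)\,(-1)^{|I|-|I/d|}\Big(\beta_{n/d}(I/d)-(-1)^{|I/d|}\Big). \]
Since $\sum_{d\mid n}\mob(d)=0$, this is~\eqref{eq:ET}. So Theorem~\ref{thm:main} implies the theorem of Elizalde and Troyka, whose four identities are equivalent \cite[Thm.\ 3.2]{ET}.

\subsection{Arbitrary cycle types}

Take each $X_j$ to be infinite, so that $W$ is symmetric in each $X_j$. We use the standard notation for symmetric functions and plethysm~\cite{EC2}; here $p_d[G]$ raises every letter and every $u_j$ in $G$ to the $d$th power. Put $s_{I,E}=\prod_js_{I_j}(X_j)$. For $G$ symmetric in each $X_j$, the product of the Hall inner products satisfies
\begin{equation}\label{eq:pairing}
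\langle G,s_{I,E}\rangle=\sum_J(-1)^{|I|-|J|}\,[x^{\mu(J,E)}]\,G,
\end{equation}
with $J$ as in~\eqref{eq:IE}. This follows from the expansion of a ribbon Schur function in complete homogeneous functions. In particular, $B_n(I,E;u)=n\langle W,s_{I,E}\rangle$.

In the next theorem we also allow $1\notin E$, by taking $R_1=\varnothing$ and $s_{I_1}=1$.

\begin{thm}\label{thm:types}
Let $\mathcal L_k$ be the part of degree $k$ in the letters of
\[ \mathcal L=\sum_{j\text{ even}}h_1(X_j)+\sum_{d\ge1}\frac{\mob(d)}{d}\,p_d[W]. \]
If $\lambda\vdash n$ has $m_k$ parts equal to $k$, then the sum of $u^{\tau(\pi)}$ over the permutations with cycle type $\lambda$, descent set $I$ and excedance set $E$ is
\[ \Big\langle\prod_kh_{m_k}[\mathcal L_k],\ s_{I,E}\Big\rangle. \]
\end{thm}

\begin{proof}
Let $M$ be the generating function for non-constant legal primitive necklaces. Grouping words by their primitive roots gives $W=\sum_dp_d[M]/d$. By M\"obius inversion, $M=\sum_d\mob(d)p_d[W]/d$. So $\mathcal L$ counts the necklaces allowed in Lemma~\ref{lem:legal}, and $\prod_kh_{m_k}[\mathcal L_k]$ counts their multisets with lengths $\lambda$. Apply that lemma, whose proof does not use $1\in E$, and then~\eqref{eq:pairing}.
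\end{proof}

Let $\delta_n(I,E)$ be the number of derangements with descent set $I$ and excedance set $E$. Multisets of non-constant legal primitive necklaces have generating function $\exp\sum_dp_d[M]/d=e^W$. Hence $\delta_n(I,E)=\langle e^W,s_{I,E}\rangle$ at $u=1$.

\subsection{A positive formula}

From now on $u=1$. The following definition is modeled on Gessel's hook factorization~\cite{Gessel} and on the decomposition of derangements by Kim and Zeng~\cite{KZ}.

\begin{defn}
A \emph{hook coloring} of $(I,E)$ with $m$ colors is a map $f\colon[n]\to[m]$ whose restriction to each run is a filling, and such that each fiber consists of one or more elements of $E$ followed by one or more elements outside $E$. Let $\eta_m(I,E)$ be the number of these maps.
\end{defn}

\begin{thm}\label{thm:hooks}
For every compatible pair,
\[ \delta_n(I,E)=\sum_{m\ge1}\eta_m(I,E)\qquad\text{and}\qquad B_n(I,E)=n\sum_{m\ge1}\frac{\eta_m(I,E)}{m}. \]
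\end{thm}

\begin{proof}
Put
\[ Q_j=\prod_{i\le j,\ i\text{ even}}\big(1-(H_i-1)T_{i-1}\big),\qquad F_j=\prod_{i\le j,\ i\text{ odd}}H_i. \]
The definition of $T_j$ gives $(1+T_j)Q_j=F_j$ by induction. For even $j$ it follows that $Q_j=Q_{j-1}-(H_j-1)(F_j-Q_{j-1})$, or equivalently
\[ 1-Q_j=H_j(1-Q_{j-1})+(H_j-1)(F_j-1). \]
For odd $j$ we have $Q_j=Q_{j-1}$. By Lemma~\ref{lem:W}, therefore,
\begin{equation}\label{eq:U}
W=\log\frac1{1-U},\qquad\text{where}\quad U=1-Q_r=\sum_{j\text{ even}}(F_j-1)(H_j-1)\prod_{i>j,\ i\text{ even}}H_i.
\end{equation}
The series $U$ is the sum of all monomials that contain both upper and lower letters, with every upper letter smaller than every lower letter. Hence $[x^{\mu(J,E)}]U^m$ counts the maps $[n]\to[m]$ that weakly increase on each block of $(J,E)$ and whose fibers are as in the definition. By~\eqref{eq:pairing}, $\langle U^m,s_{I,E}\rangle=\eta_m(I,E)$. It remains to expand $e^W=\sum_{m\ge0}U^m$ and $W=\sum_{m\ge1}U^m/m$.
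\end{proof}

Thus, when $g(E)=1$ and $\delta_n(I,E)>0$, the proportion of cycles among the derangements with sets $(I,E)$ is exactly the mean of $1/m$ over the hook colorings.

\section{The proportion of cycles}\label{sec:prop}

\subsection{Bounds for every pair}

\begin{thm}\label{thm:bounds}
Let $(I,E)$ be a compatible pair and $\kappa=\min(|E|,n-|E|)$.
\begin{itemize}
\item[(a)] If $g(E)=1$, then $\bcyc_n(I,E)\ge\delta_n(I,E)/\kappa$. The two sides are equal and positive when $I=E=[k]$, with $k<n/2$ coprime to $n$.
\item[(b)] If $E$ is not of the form $[k]$, then $\bcyc_n(I,E)\ge\delta_n(I,E)/(2\kappa)\ge\delta_n(I,E)/n$.
\item[(c)] If $\delta_n(I,E)\ge2$, then $\bcyc_n(I,E)\ge1$.
\end{itemize}
\end{thm}

The hypothesis of (c) cannot be weakened to $\delta_n(I,E)\ge1$, as the derangement $4321$ shows.

\begin{proof}
\textbf{(a)} A hook coloring has at most $\kappa$ colors, so the inequality follows from Theorems~\ref{thm:main}(c) and~\ref{thm:hooks}. If $I=E=[k]$ with $k<n/2$, then hook colorings exist. They are strictly decreasing on $R_1$, so they all have exactly $k$ colors.

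\smallskip\noindent\textbf{(b)} The \emph{shape} of a color is the vector $(a_1,\dots,a_r)$, where $a_j$ is the number of times it is used in $R_j$. By~\eqref{eq:U}, $U=\sum_{\mathbf a}U_{\mathbf a}$, where $U_{\mathbf a}=\prod_jh_{a_j}(X_j)$ and $\mathbf a$ ranges over the non-zero vectors allowed by the fiber condition. For a word $w=\mathbf a_1\cdots\mathbf a_m$ of shapes, put $U_w=\prod_iU_{\mathbf a_i}$ and $N(w)=\langle U_w,s_{I,E}\rangle$. Then $N(w)$ counts the hook colorings in which color $i$ has shape $\mathbf a_i$. It is unchanged when $w$ is rearranged.

Order the shapes arbitrarily. The factorization of words into Lyndon words gives $(1-U)^{-1}=\prod_{w\text{ Lyndon}}(1-U_w)^{-1}$. Let $L_k=\frac1k\sum_{d\mid k}\mob(d)p_d^{k/d}$. By Theorem~\ref{thm:types} and~\eqref{eq:U},
\[ \bcyc_n(I,E)=\sum_{w\text{ Lyndon}}\ \sum_{k\ge1}\big\langle L_k[U_w],s_{I,E}\big\rangle. \]
The function $L_k[U_w]$ is the character of the $k$th Lie power of a polynomial representation of a product of general linear groups~\cite{Reu}. So it is a non-negative combination of products of Schur functions, and the same is true of $s_{I,E}$. All terms are thus non-negative, and keeping those with $k=1$ gives
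\begin{equation}\label{eq:lyndon}
\bcyc_n(I,E)\ge\sum_{w\text{ Lyndon}}N(w).
\end{equation}

Suppose that $E$ is not an initial interval, so that $r\ge4$. No color appears in both $R_2$ and $R_3$. Hence every $w$ with $N(w)>0$ is non-constant.

We claim that at least half of the rearrangements of a non-constant word are primitive. Let $Y$ be the number of rearrangements, and let $c$ be the greatest common divisor of the multiplicities of the letters. We may assume $c\ge2$, and then $Y\ge\binom{2c}{c}\ge c^2$. For a prime $p\mid c$, let $Y_p$ be the number of rearrangements that are $p$th powers. As in the proof of \cite[Thm.\ 5.2]{ET}, concatenating $p$ of their $p$th roots shows that $Y_p^p\le Y$. So $Y_p\le Y^{1/2}\le Y/c$. There are at most $c/2$ such primes, and the claim follows.

A primitive word of length $m$ has $m$ rotations, exactly one of which is a Lyndon word. So the right side of~\eqref{eq:lyndon} is at least $\sum_m\eta_m(I,E)/(2m)\ge\delta_n(I,E)/(2\kappa)$.

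\smallskip\noindent\textbf{(c)} Suppose that $\delta_n(I,E)\ge2$ and $\bcyc_n(I,E)=0$. By (b), $E=[k]$ for some $k$. Conjugation by $i\mapsto n+1-i$ exchanges the roles of the two runs, so we may assume $k\le n-k$. A hook coloring is now just a pair of fillings of $R_1$ and $R_2$, both onto $[m]$.

Words of length one and sorted non-constant words are Lyndon words. By~\eqref{eq:lyndon}, every hook coloring therefore has $m\ge2$ colors, all of the same shape $(a,b)$. In any filling, a repeated color can be \emph{split} into two consecutive colors, the larger one going to its last occurrence; this does not change the descents. If $a\ge2$, then $b\ge2$, and splitting one color in both runs gives a hook coloring with unequal shapes. Hence every hook coloring has $a=1$ and $m=k\ge2$, and $n_2=bk$.

Call a maximal interval on which fillings strictly decrease a \emph{column}. Columns have length at most $k$. Filling each column of length $c$ by $c,c-1,\dots,1$ gives a filling of the run, which we call minimal. We show that we may assume that $R_2$ consists of $b$ columns of length $k$.
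\begin{itemize}
\item Let $b\ge2$, and suppose that $R_2$ has a shorter column. The content of its minimal filling is a partition of $bk$, with at most $k$ parts, other than $(b^k)$. It therefore dominates $(b+1,b^{k-2},b-1)$. Since $s_{I_2}$ is Schur-positive, some filling has the latter content. This gives a hook coloring with unequal shapes, a contradiction.
\item Let $b=1$, and suppose that neither run is a single column. Splitting colors in the minimal fillings gives a hook coloring with $k-1$ colors, a contradiction. So one run is a single column, and by symmetry we may take it to be $R_2$.
\end{itemize}

Now $g(E)=k$. For $d\mid k$, the second run of $(I/d,E/d)$ consists of $b$ columns of length $k/d$. So every hook coloring of this pair has $k/d$ colors, and there are $\beta_{k/d}(I_1/d)$ of them. In particular $\beta_k(I_1)=\delta_n(I,E)\ge2$, so $I_1$ is neither $\varnothing$ nor $[k-1]$. Theorems~\ref{thm:main}(c) and~\ref{thm:hooks} give
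\[ \bcyc_n(I,E)=\frac1k\sum_{d\mid k}\mob(d)\,(-1)^{|I_1|-|I_1/d|+b(k-k/d)}\,\beta_{k/d}(I_1/d). \]
By~\eqref{eq:ET}, this equals $\bcyc_k(J)$, where $J=I_1$ if $b$ is even and $J=[k-1]\setminus I_1$ if $b$ is odd. By \cite[Thm.\ 2.1]{GR}, $\bcyc_k(J)=\langle L_k,s_J\rangle$. The ribbon $s_J$ contains the Schur function of the hook $(k-|J|,1^{|J|})$. By Klyachko's theorem \cite{Kly}, $L_k$ contains every hook other than a row or a column. So $\bcyc_k(J)>0$, a contradiction.
\end{proof}

\subsection{Asymptotic results}

Let $d_n$ be the number of derangements of $[n]$. Overall, a fraction $(n-1)!/d_n\sim e/n$ of them are cycles. This cannot hold uniformly over the pairs $(I,E)$, since for odd $n$ Theorem~\ref{thm:bounds}(a) gives pairs where the fraction is exactly $2/(n-1)$. It does hold for almost all derangements.

\begin{thm}\label{thm:TV}
Summing over all compatible pairs,
\[ \sum_{(I,E)}\left|\frac{\bcyc_n(I,E)}{(n-1)!}-\frac{\delta_n(I,E)}{d_n}\right|=O(n^{-1/2}). \]
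Consequently, if $I$ and $E$ are the descent set and excedance set of a uniformly random derangement of $[n]$, then $n\,\bcyc_n(I,E)/\delta_n(I,E)\to e$ in probability.
\end{thm}

\begin{proof}
The numbers $B_n(I,E)$ are non-negative by Theorem~\ref{thm:hooks}, and their sum is $n!$ by Proposition~\ref{prop:sum}. Given $d$, at most $2^n$ pairs $(I,E)$ with $d\mid g(E)$ have the same $(I/d,E/d)$. So the terms with $d>1$ in Theorem~\ref{thm:main}(c) give
\[ \sum_{(I,E)}\big|\bcyc_n(I,E)-B_n(I,E)/n\big|\le2^n\lfloor n/2\rfloor!, \]
which is negligible after division by $(n-1)!$. We may therefore replace $\bcyc_n(I,E)/(n-1)!$ by $B_n(I,E)/n!$. By Theorem~\ref{thm:hooks}, the resulting sum is at most
\begin{equation}\label{eq:renewal}
\sum_{m\ge1}q_m\left|\frac nm-\frac{n!}{d_n}\right|,\qquad\text{where}\quad q_m=\frac1{n!}\sum_{(I,E)}\eta_m(I,E).
\end{equation}

A pair $(I,E)$ together with a hook coloring is the same as an ordered partition of $[n]$ into $m$ fibers, with a non-empty proper initial segment chosen in each fiber. Hence
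\[ q_m=\sum_{k_1+\dots+k_m=n}\ \prod_{i=1}^m\frac{k_i-1}{k_i!}=\Pr[\Sigma_m=n], \]
where $\Sigma_m$ is a sum of $m$ independent steps, each equal to $k\ge2$ with probability $(k-1)/k!$. A step has mean $e$ and a finite moment generating function. The events $\Sigma_m=n$ are disjoint, so $\sum_mq_m\le1$. Since $n!/d_n=e+O(1/n!)$, we may replace $n!/d_n$ by $e$ in~\eqref{eq:renewal}.

The terms with $m\ge n/(2e)$ then contribute at most
\[ \frac{2e}{n}\,\mathbb E\max_{m\le n}|\Sigma_m-em|=O(n^{-1/2}), \]
by Doob's $L^2$ inequality. The other terms contribute at most $n\Pr[\Sigma_{\lceil n/(2e)\rceil}\ge n]$, which is exponentially small by Chernoff's bound. This proves the estimate.

Finally, the sum in the theorem is the expected value of
\[ \left|\frac{d_n}{n!}\cdot\frac{n\,\bcyc_n(I,E)}{\delta_n(I,E)}-1\right| \]
for a uniformly random derangement, so the last assertion follows from Markov's inequality.
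\end{proof}

Theorem~\ref{thm:main} records how many turning points lie in each run, but not where they lie within the run. Their positions are not determined by the weights of the necklaces, and we do not know a formula that prescribes them together with the descent set.

\end{document}
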